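\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
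\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[$p$-adic $L$-functions on metaplectic groups]{$p$-adic $L$-functions on metaplectic groups without a slope condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 11F67, 11F33}

\begin{document}

\begin{abstract}
Mercuri has attached $p$-adic measures to a Siegel eigenform of degree $n$ and half-integral weight $k>2n$, provided that the form is ordinary at a prime $p$ not dividing its level and that its $p$-stabilisation is non-zero. We prove that the underlying Kummer congruences need no hypothesis at $p$. Take any cuspidal eigenform of scalar or vector weight at least $n+\frac12$, any prime $p$ and any large $m$. The critical values twisted by characters of $p$-conductor $p^m$ and of the usual parity are then interpolated by one measure, whose norm is bounded independently of $m$ and of the tame conductor. For forms of small slope the same construction gives a $p$-adic $L$-function with the factors predicted by Coates and Perrin-Riou. We also prove that the $p$-stabilisation of an ordinary form of weight at least $n+\frac32$ never vanishes.
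\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The analytic side of an Iwasawa main conjecture rests on congruences between special values of an $L$-function, and a $p$-adic $L$-function records all of them at once. For elliptic modular forms the congruences are more robust than the function. At every prime $p$, modular symbols produce a Mazur--Tate element with bounded denominators in each layer of the cyclotomic tower. A non-zero eigenvalue of $U_p$ is needed only to glue the layers together; see \cite{MT,MTT}, and \cite{RJ} for a Galois-theoretic treatment of the supercuspidal case. In higher rank, constructions usually begin with an eigenvector of $U_p$, and they say nothing when there is none.

For Siegel modular forms of half-integral weight the construction is due to Mercuri \cite{Mercuri}. His main theorem concerns a cuspidal eigenform $f$ of degree $n$ and scalar weight $k>2n$. It assumes that $p$ does not divide the level, that $f$ is $p$-ordinary, and that the $p$-stabilisation $f_0$ has a non-zero Fourier coefficient in common with $f$. It gives two measures, one for each half of the critical strip, and it omits the central point and the trivial character. Whether $f_0$ can vanish is left open.

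In this paper $f$ has any level and any half-integral weight $(k_1,\dots,k_n)$ with $k_n\geq n+\frac12$, which is the whole holomorphic discrete series, and $p$ is any prime. We prove three things.
\begin{enumerate}[(1)]
\item With no hypothesis at $p$, and for each large $m$, one measure interpolates the values at all critical points twisted by the characters of $p$-conductor $p^m$ and of the parity described below. Its norm is bounded independently of $m$ and of the tame conductors. This is Theorem \ref{main}(i), our main result. It applies, for example, when $f$ is supercuspidal at $p$.
\item Every refinement of $f$ of non-critical slope, ramified or not, has a single $p$-adic $L$-function for the whole critical strip. It includes the centre and the trivial character, and it has the factors at $p$ and $\infty$ predicted in \cite{CPR}. The full Euler factors at the other bad primes can be kept. This is Theorem \ref{main}(ii) and (iii).
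\item If $f$ is unramified and ordinary at $p$ and $k_n\geq n+\frac32$, then $f_0\neq0$ (Corollary \ref{fzero}), and the ordinary measure exists with no further assumption (Corollary \ref{ordinary}).
\end{enumerate}

Gan and Ichino \cite{GI} attach to $f$ an Arthur parameter on $GL_{2n}$. When this parameter is cuspidal, (2) overlaps with what can be deduced, with other periods, from the work on Shalika models in \cite{Gehrmann,DJR,BDW,DJ,LiuSun}. Those papers assume ordinarity or finite slope, and we know of no earlier counterpart of (1) for $n>1$. Our proofs use no transfer and apply equally to non-tempered forms.

The result falls short of the ideal one in two respects. First, as in \cite{Mercuri}, we reach only the twists of one parity at each critical point, although both parities are critical. With the Petersson norm as period this cannot be avoided (Remark \ref{parity}), and we do not construct a second period. Secondly, in infinite slope we obtain one measure for each layer and not one analytic function.

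We replace the Rankin--Selberg integral of \cite{Mercuri} by the doubling integral. The idea of twisting through the off-diagonal block of the Fourier index is that of B\"ocherer and Schmidt \cite{BS}. The use of the Godement--Jacquet functional equation at $p$ follows \cite{EHLS,Liu}, and the form of the higher congruences goes back to \cite{CP}. Two features make the proof short. The restricted Eisenstein series has a fixed level at $p$ from the outset, so that it can be paired with $f$ itself and no $p$-stabilisation is used. At infinity we choose sections that all agree on the open orbit. Their zeta integrals are then equal, and the gamma factor comes from Capelli's identity through a Rodrigues formula. Formulae of that kind occur in Clerc's work on covariant differential operators \cite{Clerc}; for integral weight the gamma factor was found by another method in \cite{LiuArch}.

Sections \ref{forms} and \ref{complex} contain the preliminaries, and Section \ref{stab} treats the $p$-stabilisation. The local sections are chosen in Sections \ref{level} and \ref{rodrigues}, and the resulting Eisenstein series is expanded in Section \ref{fourier}. The main theorem is stated and proved in Section \ref{interpolation}.

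\section{Siegel modular forms}\label{forms}

We first fix a model of the metaplectic group in which no Weil indices appear.

Fix a prime $p$ and a field isomorphism $\iota_p:\C\to\C_p$. Through it we apply $|\cdot|_p$ and $v_p$, with $v_p(p)=1$, to complex numbers. The letter $q$ denotes a prime. Put $e_\infty(z)=e(z)=e^{2\pi\ii z}$ and $e_q(x)=e(-\{x\})$. Additive measures are products of the self-dual measures on the coordinates, and $d^\times a=|\det a|^{-n}da$ on $GL_n$. The group $Sp_n(\Z_q)$ has volume $1$.

For a place $v$, consider the following operators on Schwartz functions of a row vector $x\in\Q_v^r$:
\[
\bm(a)\phi(x)=|\det a|^{\frac12}\phi(xa),\quad \bu(b)\phi(x)=e_v(\tfrac12xbx^T)\phi(x),\quad \bw\phi(x)=\int\phi(y)e_v(xy^T)\,dy .
\]
They lift $\diag[a,a^{-T}]$, $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Together with the group $\mu_8$ of eighth roots of unity they generate a central extension of $Sp_r(\Q_v)$ by $\mu_8$. The adelic extension splits over $Sp_r(\Q)$, by the rational operators above \cite{Weil,Rao}. We have
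\[
\bm(a)\bu(b)\bm(a)^{-1}=\bu(aba^T),\qquad \bw\,\bm(a)=\bm(a^{-T})\bw .
\]
Write $G=Sp_n$ and $H=Sp_{2n}$, with extensions $\Gt$ and $\Ht$. The tensor product of operators maps $\Gt\times\Gt$ to $\Ht$. The rule $\bar g\phi=\overline{g\bar\phi}$ defines an automorphism of $\Gt$ that fixes $\bm(a)$ and inverts $\mu_8$, $\bu(b)$ and $\bw$.

Let $K(q^c)$, for $c\geq1$, be the lift of the principal congruence subgroup that fixes the characteristic function of $\Z_q^n$. For odd $q$ we lift $G(\Z_q)$ and $H(\Z_q)$ in the same way. The group $K(q^c)$ is normalised by $\bw$ and stable under $g\mapsto\bar g$. With $L=q^c\Sym_n(\Z_q)$ it has the factorisation, valid in either order,
\begin{equation}\label{iwahori}
K(q^c)=\bu(L)\cdot\bm(1+q^cM_n(\Z_q))\cdot\bw^{-1}\bu(L)\bw .
\end{equation}

A \emph{weight} is a tuple $k=(k_1\geq\dots\geq k_n)$ in $\frac12+\Z$ with $k_n\geq n+\frac12$. Put
\[
N=k_n-n-\tfrac12\geq0,\qquad a_i=k_i-i,\qquad \lambda=(k_1-k_n,\dots,k_n-k_n).
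\]
Let $(\rho_0,V)$ be the polynomial representation of $GL_n$ of highest weight $\lambda$. Give $V$ a rational positive definite form for which $\rho_0(a)^T=\rho_0(a^T)$, and write $X^*=\bar X^T$. For a symmetric matrix $z$ with positive definite real part put $\rho(z)=\det(z)^{k_n}\rho_0(z)$.

Let $\HH_r$ be the Siegel upper half-space, with base point $\bi$. For $z\in\HH_r$ put $\phi_z(x)=e(\frac12xzx^T)$, and define $J_{1/2}$ by $g\phi_z=J_{1/2}(g,z)^{-1}\phi_{gz}$. If $(c_g,d_g)$ is the lower half of $g$, then $J_{1/2}(g,z)^2$ is a root of unity times $\det(c_gz+d_g)$. The factor of automorphy of weight $k$ is
\[
J(g,z)=J_{1/2}(g,z)\det(c_gz+d_g)^{k_n-\frac12}\rho_0(c_gz+d_g).
\]

\begin{definition}
The space $\cM_k$ consists of the holomorphic functions $F:\HH_n\to V$ for which $g\mapsto J(g,\bi)^{-1}F(g\bi)$ extends to an automorphic form $F_\A$ on $G(\Q)\backslash\Gt_\A$. The subspace of cusp forms is $\cS_k$.
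\end{definition}

The extension is unique by strong approximation. The finite adelic group acts on $\cM_k$ by right translation, and $\cM_k(K)$ denotes the forms fixed by an open compact subgroup $K$. Every form has an expansion $\sum_{T\geq0}c_F(T)e(\tr Tz)$. We use three standard facts.
\begin{enumerate}[(M1)]
\item The space $\cM_k(K)$ is finite-dimensional.
\item The forms with algebraic Fourier coefficients give $\Qb$-structures on $\cM_k$ and $\cS_k$ that are stable under the finite adelic group.
\item The Fourier coefficients of each form are $p$-adically bounded.
\end{enumerate}
See \cite[\S\S9--10]{Shimura} and \cite[Chapter V]{FC}; one passes from integral to half-integral weight by dividing by theta series. The Petersson product is
\[
\langle F,F'\rangle=\int_{\Gamma\backslash\HH_n}F'(z)^*\rho(y)F(z)\,d^\times z,\qquad z=x+\ii y,\quad d^\times z=\det(y)^{-n-1}dx\,dy,
\]
for a small congruence subgroup $\Gamma$. A change of $\Gamma$ multiplies it by a rational number, which will never matter.

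\section{Complex $L$-function}\label{complex}

Fix $0\neq f\in\cS_k$ with algebraic Fourier coefficients. Fix also a finite set $S_0$ of primes containing $2$ and $p$, and assume that for $q\notin S_0$ the form $f$ is fixed by $G(\Z_q)$ and is a Hecke eigenform. By (M2), every cuspidal system of eigenvalues arises in this way. Let $\Pi=\bigotimes_q\Pi_q$ be an irreducible summand of the representation generated by $f$. Put
\[
K=\prod_qK_q=\prod_{q\in S_0}K(q^c)\prod_{q\notin S_0}G(\Z_q),
\]
where $c$ is so large that $K$ fixes $f$. The symbol $\cc$ denotes a non-zero algebraic number that depends only on $k$ and $K$ and may change from line to line.

For a finite set of primes $S\supseteq S_0$ put
\[
\cG_S=\prod_{q\in S}\Z_q^\times=\A^\times\Big/\Q^\times\mathbb{R}_{>0}\prod_{q\notin S}\Z_q^\times .
\]
Let $[y]\in\cG_S$ be the class of an idele $y$, and let $x_p:\cG_S\to\Z_p^\times$ be the projection. A character $\chi$ of $\cG_S$ of finite order is a Hecke character $\prod_v\chi_v$. For $j\in\Z$ we have
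\begin{equation}\label{avatar}
\chi x_p^j([y])=\begin{cases}\chi_q(y)|y|^j&\text{if $y\in\Q_q^\times$ and $q\neq p$},\\ \chi_p(y)y^j&\text{if $y\in\Z_p^\times$},\\ \chi_p(p)&\text{if $y=p\in\Q_p^\times$}.\end{cases}
\end{equation}

For $q\notin S_0$, the representation $\Pi_q$ is a constituent of the representation obtained by normalised induction from a character $\bm(\diag[t_i])\mapsto\prod\alpha_{q,i}^{v_q(t_i)}$ of the upper triangular Borel subgroup. The $\alpha_{q,i}^{\pm1}$ are the Satake parameters, and
\[
L^S(s,f,\chi)=\prod_{q\notin S}\prod_{i=1}^n\big(1-\alpha_{q,i}\chi_q(q)q^{-s}\big)^{-1}\big(1-\alpha_{q,i}^{-1}\chi_q(q)q^{-s}\big)^{-1}.
\]
This is the $L$-function of \cite{Mercuri} at $s+n$, up to the factors in $S$ and a fixed twist that can be absorbed into $\chi$. Its critical points are the numbers $j+\frac12$ with $j\in\Z$ and $|j|\leq N$. We call $(\chi,j)$ \emph{admissible} if $|j|\leq N$ and $\chi(-1)=(-1)^{n+j}$. Put
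\[
r_i=a_i+j+\tfrac12\in\Z_{>0},\qquad r(j)=\sum_{i=1}^n(r_i-1),\qquad \Gamma_k(j)=\prod_{i=1}^n\frac{\Gamma(r_i)}{(-2\pi\ii)^{r_i}}.
\]

We now recall the doubling integral. Let $P$ be the Siegel parabolic subgroup of $H$. A \emph{section} at $v$ is a smooth function on $\Ht_v$, depending on $s$, such that
\[
\Psi(\zeta\bu(b)\bm(a)g)=\zeta\chi_v(\det a)|\det a|^{s+n+\frac12}\Psi(g),\qquad\zeta\in\mu_8 .
\]
Write a symmetric matrix of size $2n$ as $X=(X_1,X_0,X_2)=\left(\begin{smallmatrix}X_1&X_0\\X_0^T&X_2\end{smallmatrix}\right)$, and put
\[
\delta=\bw\,\bu(0,1,0)(1\otimes\bw^{-1})\in H(\Q).
\]
Then $\delta(\phi_1\otimes\phi_2)(0)=\int\phi_1\phi_2$, and this integral is invariant under $g\otimes\bar g$. Hence $\delta(g\otimes\bar g)\delta^{-1}$ has the form $\bu(b)\bm(a)$, and $\det a=1$ because $G$ is perfect. So there is a function $\Phi$ on $\Gt_v$ with
\[
\Psi(\delta(g_1\otimes\bar g_2))=\Phi(g_1^{-1}g_2),\qquad \Phi(\zeta g)=\zeta^{-1}\Phi(g).
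\]
The orbit of $\delta$ under $G\times G$ is open and dense in $P\backslash H$ and is isomorphic to $G$. Thus $\Phi$ determines $\Psi$, and every compactly supported smooth $\Phi$ occurs. The point $\bw\bu(X)$ lies in this orbit exactly when $\det X_0\neq0$. Conjugating $\bu(0,1,0)$ by $\bm(\diag[X_0,1])$ then gives
\begin{equation}\label{bigcell}
\Psi(\bw\bu(X))=\chi_v(\det X_0)^{-1}|\det X_0|^{-s-n-\frac12}\,\Phi\big(\bu(-X_1)\bm(X_0)\bw^{-1}\bu(-X_2)\big).
\end{equation}
Define the zeta operator on representations of $\Gt_v$, and the Whittaker integral, by
\[
Z_v(s)=\int_{G(\Q_v)}\Phi(g)\,g\,dg,\qquad W_T(\Psi)=\int_{\Sym_{2n}(\Q_v)}\Psi(\bw\bu(X))e_v(-\tr TX)\,dX .
\]
We use the following results.
\begin{enumerate}[(D1)]
\item For $\Psi=\bigotimes_v\Psi_v$, the series $E(g,s)=\sum_{\gamma\in P(\Q)\backslash H(\Q)}\Psi(\gamma g)$ continues meromorphically. For $F\in\cS_k$ and large $\operatorname{Re}s$,
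\[
\int_{G(\Q)\backslash G(\A)}E(g_1\otimes\bar g_2,s)F_\A(g_2)\,dg_2=\int_{G(\A)}\Phi(g)F_\A(g_1g)\,dg .
\]
\item Let $q\notin S$, and let $\Psi_q$ be $1$ on $H(\Z_q)$. Then $Z_q(s)$ multiplies the spherical vector by the Euler factor of $L^S(s+\frac12,f,\chi)$ at $q$ divided by $\Lambda_q(s)=\prod_{i=1}^n(1-\chi_q(q)^2q^{-2s-2i})^{-1}$.
\item For the same $\Psi_q$ and $\det T\neq0$, the product $\Lambda_q(s)W_T(\Psi_q)$ is a polynomial in $Y=\chi_q(q)q^{-s}$. It is $1$ if $T\in GL_{2n}(\Z_q)$.
\item Let $q$ be any prime and fix $\chi_q|_{\Z_q^\times}$. A section is \emph{holomorphic} if it is a $\C[Y^{\pm1}]$-combination of sections that are independent of $Y$ on a maximal compact subgroup. It is \emph{good} if it is the sum of a holomorphic section and the image of one under the normalised intertwining operator. That operator multiplies each $W_T$ with $\det T\neq0$ by a monomial in $Y$. As $\Psi$ runs over good sections, the matrix coefficients of $Z_q(s)$ on $\Pi_q$ span $L(s+\frac12,\Pi_q\times\chi_q)\C[Y^{\pm1}]$, where $L(s,\Pi_q\times\chi_q)$ is the local $L$-factor.
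\end{enumerate}
For (D1) and (D2) see \cite{PSR,Li,Gan}, for (D3) see \cite[\S16]{Shimura}, and for (D4) see \cite{Gan} and \cite[Theorem 5.2]{Yamana}. The next lemma is also known, and we include the argument.

\begin{lemma}\label{entire}
Let $\det T\neq0$ and let $\Psi$ be holomorphic in $s$. Then $W_T(\Psi)$ is entire. At a finite place it equals the integral over any sufficiently large lattice. At infinity it is smooth in $T$ and agrees, on $\det T\neq0$, with the Fourier transform of the tempered distribution $\Psi(\bw\bu(X))$.
\end{lemma}

\begin{proof}
At a finite place, $\Psi(\bw\bu(aXa^T))=\Psi(\bw\bu(X))$ for $a$ in a small congruence subgroup. We may therefore average $e_q(-\tr TX)$ over the orbit of $T$ under this subgroup. The orbit is open, so the average has compact support in $X$.

At infinity, the vector fields of $X\mapsto aXa^T$ carry $\Psi(\bw\bu(X))$ to functions of the same kind, all with the same polynomial growth. They carry $\tr TX$ to a spanning set of linear forms. Each integration by parts thus gains a factor $(1+\|X\|)^{-1}$, locally uniformly in $s$ and $T$.
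\end{proof}

In the situation of (D3), the function $\Psi_q(\bw\bu(X))$ is a root of unity times a power of $q^{-n-\frac12}Y$. The polynomial in (D3) therefore has coefficients in $\overline{\Z}[1/q]$.

\section{$p$-stabilisation}\label{stab}

This section is not needed for the interpolation in infinite slope. Its purpose is to remove the hypothesis on $f_0$ in the ordinary case.

\begin{definition}
A \emph{refinement} of $\Pi$ is an irreducible representation $\sigma$ of $GL_n(\Q_p)$ with a non-zero linear map $\pr_\sigma:\Pi_p\to\sigma$ such that
\[
\pr_\sigma\circ\,\bu(b)\bm(a)=|\det a|^{\frac{n+1}2}\sigma(a)\circ\pr_\sigma .
\]
Let $\omega_\sigma$ be its central character. Put $\alpha=p^{a_1+\dots+a_n}\omega_\sigma(p)$, and call $h=v_p(\alpha)$ the \emph{slope}.
\end{definition}

We extend $\pr_\sigma$ to $\Pi$ by a linear form on $\bigotimes_{q\neq p}\Pi_q$. For a lattice $L=p^c\Sym_n(\Z_p)$ put
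\[
U_p=p^{\sum a_i-\frac{n(n+1)}2}\sum_{b\in L/p^2L}\bu(b)\bm(p).
\]
Then $\pr_\sigma\circ\,U_p=\alpha\pr_\sigma$. Since $U_p$ preserves $\cS_k(K)$, (M1) and (M2) show that $\alpha$ is algebraic.

For the rest of the section, let $p$ be odd and let $f$ be fixed by $G(\Z_p)$ and a Hecke eigenform at $p$. We take $L=\Sym_n(\Z_p)$ in $U_p$. Label the Satake parameters $\alpha_i^{\pm1}$ at $p$ so that $v_p(\alpha_i)\leq0$, and put
\[
h_0=\sum_i\big(a_i+v_p(\alpha_i)\big).
\]
We shall see that $h_0\geq0$, and we call $f$ \emph{$p$-ordinary} if $h_0=0$. Equivalently, $p^{\sum a_i}\prod\alpha_i^{\pm1}$ is a unit for some choice of signs. For scalar weight this number is $p^{n(k-n-1)}\lambda_0$ in the notation of \cite{Mercuri}. It is the one that enters the interpolation formula there, and we take ordinarity to refer to it.

Call $(\eta_1,\dots,\eta_n)$ an \emph{exponent} if $\Pi_p$ embeds in the principal series with these parameters. Exponents exist, and each is obtained from $(\alpha_i)$ by permutations and inversions.

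\begin{lemma}\label{newton}
Every exponent satisfies $v_p(\eta_1\cdots\eta_r)\geq-(a_1+\dots+a_r)$ for $1\leq r\leq n$.
\end{lemma}

\begin{proof}
Choose a lattice in $V$ that is stable under the group scheme $GL_n$. Let $\|F\|$ be the supremum of the $p$-adic norms of the Fourier coefficients of $F$; it is finite by (M3). Let $F$ be fixed by $K_q$ for all $q\neq p$. Suppose that $a\in GL_n(\Z[1/p])$ has positive determinant and that $\bm(a)\in K_q$ for all $q\neq p$. Then $\bm(a)\in\Gt_p$ sends $F$ to
\[
\det(a)^{-k_n}\rho_0(a^{-T})F(a^{-1}za^{-T}).
\]
The element $\bu(b)\in\Gt_p$ multiplies $c_F(T)$ by $e_p(\tr Tb)$.

Choose $l\geq1$ with $p^l\equiv1$ modulo the level away from $p$, and put $t=\diag[p^lI_r,I_{n-r}]$. Consider
\[
U=\sum_{a}\sum_{b}\bm(a)\bu(b)\bm(t).
\]
Here $a$ runs over the upper unitriangular matrices over $\Z_p$ modulo their conjugates by $t$, and $b$ over $\Sym_n(\Z_p)/t\Sym_n(\Z_p)t$. The matrices $a$ may be taken in $GL_n(\Z)$ and congruent to $1$ modulo the level away from $p$, so that the $\bm(a)$ are isometries. The operator $\bm(t)$ has norm at most $p^{l(k_1+\dots+k_r)}$. The sum over $b$ is $p^{lr(n+1)}$ times a projection onto some of the Fourier coefficients. Hence every eigenvalue of $U$ has valuation at least $l\big(r(n+1)-k_1-\dots-k_r\big)$.

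The operator $U$ preserves the finite-dimensional space of Iwahori-fixed vectors of $\Pi$ of the given level away from $p$. Embed $\Pi_p$ in the principal series and evaluate at $1$. This linear form is non-zero on the spherical vector, and it is an eigenvector of the transpose of $U$ with eigenvalue $\prod_{i\leq r}(p^{n+1-i}\eta_i)^l$. The inequality follows.
\end{proof}

\begin{proposition}\label{occurs}
We have $h_0\geq0$. Suppose that $h_0<N$, or that $h_0=0$ and no Satake parameter is $\pm p^{1/2}$. Then $v_p(\alpha_i)<0$ for all $i$, and some permutation of $(\alpha_i)$ is an exponent. In particular, some constituent $\sigma$ of the principal series $\alpha_1\times\dots\times\alpha_n$ of $GL_n(\Q_p)$ is a refinement, of slope $h_0$.
\end{proposition}

\begin{proof}
Choose an exponent for which $\sum(n+1-i)v_i$ is minimal, where $v_i=v_p(\eta_i)$. The principal series of $GL_2$ with parameters $(\eta,\eta')$ is irreducible unless $\eta/\eta'=p^{\pm1}$. The genuine principal series in degree one with parameter $\eta$ is irreducible unless $\eta^2=p^{\pm1}$ (see \cite{GS}). When irreducible, each is unchanged by the Weyl reflection. Induction in stages and minimality therefore give
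\[
v_i-v_{i+1}\leq1\quad(i<n),\qquad\text{and either $v_n\leq0$ or $\eta_n^2=p$}.
\]
Let $r$ be maximal with $v_1,\dots,v_r<0$, and put $n'=n-r$. If $n'>0$, then $(v_{r+1},\dots,v_n)$ lies in the simplex defined by $v_{r+1}\geq0$, $v_i-v_{i+1}\leq1$ and $v_n\leq\frac12$. Its vertices are
\[
(0,-1,\dots,1-u,\;n'-u-\tfrac12,\dots,\tfrac32,\tfrac12),\qquad0\leq u\leq n'.
\]
At the vertex $u$, the convex function $\sum_{i>r}|v_i|$ equals $\frac12u(u-1)+\frac12(n'-u)^2$. Its maximum on the simplex is thus $\frac12n'^2$, and this is attained only at the vertex $u=0$. On the other hand, $\sum_{i>r}a_i\geq n'N+\frac12n'^2$. Together with Lemma \ref{newton}, this gives
\[
h_0=\sum_ia_i-\sum_i|v_i|\geq n'N .
\]
So $h_0\geq0$, and $h_0<N$ forces $n'=0$. If $h_0=0$ and $n'>0$, then we are at the vertex $u=0$, so that $v_n=\frac12$ and $\eta_n^2=p$. Under either hypothesis, therefore, all the $v_i$ are negative and $(\eta_i)$ is a permutation of $(\alpha_i)$. The last assertion follows by Frobenius reciprocity.
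\end{proof}

Up to a non-zero constant, the $p$-stabilisation of \cite{Mercuri} is $f_0=\prod_{\alpha'}(U_p-\alpha')f$. Here $\alpha'$ runs over the numbers $p^{\sum a_i}\prod\alpha_i^{\pm1}$ for the $2^n-1$ choices of signs that are not all positive.

\begin{corollary}\label{fzero}
If $f$ is $p$-ordinary and $k_n\geq n+\frac32$, then $f_0\neq0$.
\end{corollary}

\begin{proof}
Project to $\Pi$, embed $\Pi_p$ in the principal series given by Proposition \ref{occurs}, and evaluate at $1$. This gives a linear form that is non-zero on $f$ and on which $U_p$ acts by the unit $\alpha$. Every $\alpha'$ has positive valuation, so the form is non-zero on $f_0$.
\end{proof}

\section{The level of the doubling integral}\label{level}

We return to arbitrary $p$ and $\Pi_p$, and choose the sections at the finite places.

For $q\notin S$ take the section of (D2). For $q\in S\setminus\{p\}$ take the section for which $\Phi_q$ is supported on $\mu_8K_q$ and equals $\vol(K_q)^{-1}$ on $K_q$. Then $Z_q(s)$ is the identity on $K_q$-fixed vectors, whatever $\chi_q$ may be.

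At $p$, fix $m>c$ and $t\in(\Z/p^c\Z)^\times$, and assume that the conductor of $\chi_p$ divides $p^m$. Let $\xi$ be the function on $M_n(\Q_p)$ that is supported on $M_n(\Z_p)$ and is given there by
\[
\xi(a)=\sum_{\substack{A\in M_n(\Z/p^m\Z)\\ A\equiv tI_n\ (\mathrm{mod}\ p^c)}}\chi_p(\det A)\,e_p\big(p^{-m}\tr Aa^T\big).
\]
Put $L=p^c\Sym_n(\Z_p)$, and let $L^*$ be its dual under the trace. Let $\Psi_p$ be the section supported on the big cell $P\bw P$ with
\[
\Psi_p(\bw\bu(X))=1_L(X_1)\,\xi(X_0)\,1_L(X_2).
\]
Fourier inversion gives, for all $T$ and with $A=2p^mT_0$,
\begin{equation}\label{Wp}
W_T(\Psi_p)=\begin{cases}\vol(L)^2\chi_p(\det A)&\text{if $T_1,T_2\in L^*$ and $A\in t+p^cM_n(\Z_p)$},\\0&\text{otherwise}.\end{cases}
\end{equation}
In the first case $2p^mT\equiv(0,A,0)$ modulo $p$, so $\det T\neq0$. The section $\Psi_p$ has level growing with $m$, but the next proposition shows that its restriction to $\Gt\times\Gt$ does not.

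\begin{proposition}\label{fixed}
The section $\Psi_p$ is right invariant under $K_p\otimes K_p$.
\end{proposition}

\begin{proof}
It suffices to show that $\Phi_p$ is bi-invariant under $K_p$. By \eqref{bigcell}, it is supported on the elements $\zeta\bu(b_1)\bm(a)\bw^{-1}\bu(b_2)$ with $b_1,b_2\in L$ and $a\in M_n(\Z_p)$. Its value there is $\zeta^{-1}\xi(a)\chi_p(\det a)|\det a|^{s+n+\frac12}$. A change of variable in the sum $\xi$ shows that this is bi-invariant in $a$ under $K'=1+p^cM_n(\Z_p)$. Since $a$ is integral, $aLa^T$ and $a^TLa$ lie in $L$. Hence \eqref{iwahori} gives
\[
K_p\,\bm(a)\bw^{-1}K_p=\bu(L)\,\bm(K'aK')\,\bw^{-1}\bu(L),
\]
and $\Phi_p$ is constant on this set.
\end{proof}

If $\chi_p$ has conductor exactly $p^m$, put $\tau(\chi_p)=\sum_{y\in(\Z/p^m\Z)^\times}\chi_p(y)e_p(p^{-m}y)$. For $m\geq2c$, we say that $\chi_p$ has \emph{type} $t\in\Z/p^c\Z$ if
\[
\chi_p(1+y)=e_p(-p^{-m}ty)\qquad\text{for all $y\in p^{m-c}\Z_p$}.
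\]
Every character of conductor dividing $p^m$ has a type, and the type is a unit exactly when the conductor is $p^m$. Let $\gamma(s,\cdot)$ be the Godement--Jacquet gamma factor for the additive character $\bar e_p$.

\begin{proposition}\label{zetap}
\begin{enumerate}[(a)]
\item If $m\geq2c$ and $\chi_p$ has type $t$, then for $F\in\cS_k(K)$
\[
Z_p(s)F=\cc\,p^{\frac{mn(n-1)}2}\tau(\chi_p)^n\,\bw_p^{-1}F .
\]
\item If $t=1$ and $\sigma$ is a refinement, then for $F\in\Pi^K$
\[
\pr_\sigma(Z_p(s)F)=\cc\,\frac{\big(\omega_\sigma(p)\chi_p(p)^np^{\frac{n^2}2-ns}\big)^m}{\gamma(s+\frac12,\sigma\otimes\chi_p)}\,\pr_\sigma(\bw_p^{-1}F).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In the coordinates of \eqref{bigcell}, Haar measure on $G(\Q_p)$ is a rational multiple of $|\det X_0|^{-2n-1}dX$. Let $\epsilon_L$ be the average over $\bu(L)$. For large $\operatorname{Re}s$ we get
\begin{equation}\label{Zp}
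Z_p(s)F=\cc\int_{GL_n(\Q_p)}\xi(a)\chi_p(\det a)|\det a|^{s-\frac12}\,\epsilon_L\bm(a)\bw_p^{-1}F\,d^\times a .
\end{equation}

(a) In the sum $\xi(a)$, replace $A$ by $A(1+y)$ and average over $y\in p^{m-c}M_n(\Z_p)$. Since $\chi_p(\det(1+y))=e_p(-p^{-m}t\tr y)$, only the terms with $a^TA\equiv t$ modulo $p^c$ survive. So $\xi$ is supported on $K'$. For $a\in K'$, the same averaging shows that the condition $A\equiv t$ may be dropped, whence
\[
\xi(a)\chi_p(\det a)=\sum_{A\in GL_n(\Z/p^m\Z)}\chi_p(\det A)e_p(p^{-m}\tr A).
\]
Averaging over right multiplication by upper unitriangular matrices removes every $A$ that is not upper triangular. The sum is therefore $p^{mn(n-1)/2}\tau(\chi_p)^n$. Now use \eqref{Zp}.

(b) Put $u=\pr_\sigma(\bw_p^{-1}F)$ and $\sigma'=\sigma\otimes\chi_p$, and let $\hat\xi(a)=\int\xi(X)\bar e_p(\tr aX)\,dX$. Apply $\pr_\sigma$ to \eqref{Zp} and use the local functional equation \cite[Theorem 3.3]{GJ}:
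\[
\int\xi(a)|\det a|^{s+\frac n2}\sigma'(a)u\,d^\times a=\gamma(s+\tfrac12,\sigma')^{-1}\int\hat\xi(a)|\det a|^{\frac n2-s}\sigma'(a)^{-1}u\,d^\times a .
\]
The function $\hat\xi$ is supported on $p^{-m}K'$, where it equals $\chi_p(\det p^ma)$. As $K'$ fixes $u$, the last integral is $\vol(K')\big(\omega_\sigma(p)\chi_p(p)^np^{n^2/2-ns}\big)^mu$.
\end{proof}

\section{A Rodrigues formula at infinity}\label{rodrigues}

Let $(\chi,j)$ be admissible. For $g\in\Ht_\infty$, let $\Delta(g)$ be the determinant formed from the first $n$ columns of $c_g$ and the first $n$ columns of $d_g$. It is right invariant under $\Gt\otimes\Gt$. It satisfies $\Delta(\bw\bu(X))=\det X_0$ and $\Delta(\delta)=1$.

For $Z=(z_1,0,z_2)\in\HH_{2n}$, let $B(g,Z)$ be the upper right block of $(c_gZ+d_g)^{-1}c_g$. Define functions with values in $\End(V)$ by
\begin{align*}
\Psi_j(g;z_1,z_2)&=J_{1/2}(g,Z)^{-1}\det(c_gZ+d_g)^{\frac12-k_n}\rho_0(B(g,Z))\,\Delta(g)^{N-j},\\
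\Psi_\infty(g)&=\Psi_j(g;\bi,\bi)\,|\det(c_g\bi+d_g)|^{j-s}.
\end{align*}
Left translation by $\bm(a)$ multiplies $\Psi_j$ by $|\det a|^{1/2}\det(a)^{n+j}$. By admissibility, the entries of $\Psi_\infty$ are therefore sections for $\chi_\infty$. They are finite under the maximal compact subgroup, because $N-j\geq0$.

The matrix $(c_gZ+d_g)^{-1}c_g$ is the gradient of $\log\det(c_gZ+d_g)$. The cocycle relation thus gives
\begin{equation}\label{equiv}
\Psi_j(g(g_1\otimes g_2);z_1,z_2)=J(g_1,z_1)^{-1}\Psi_j(g;g_1z_1,g_2z_2)J(g_2,z_2)^{-T}.
\end{equation}
Direct substitution gives, with eighth roots of unity $\zeta,\zeta'$ that are independent of $j$,
\begin{align}
\Psi_j(\delta;z_1,z_2)&=\zeta\,\rho\big((z_1+z_2)/\ii\big)^{-1},\label{atdelta}\\
\Psi_j(\bw\bu(X);z_1,z_2)&=\zeta'\det(X_0)^{N-j}\det\big((Z+X)/\ii\big)^{-k_n}\rho_0\big(((Z+X)^{-1})_0\big).\label{atw}
\end{align}
We give $G(\mathbb{R})$ the measure induced by $d^\times z$.

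\begin{lemma}\label{zetainf}
For $F\in\cS_k$, the integral $\int\Phi_\infty(g)F_\A(g_1g)\,dg$ equals $z_j(s)F_\A(g_1)$. The scalar $z_j(s)$ is holomorphic near $s=j$, and $z_j(j)=\cc\,\pi^{n(n+1)/2}$ is independent of $j$.
\end{lemma}

\begin{proof}
Write $F_\A(g_1g)=J(g,\bi)^{-1}F'(z)$, where $z=g\bi$ and $F'$ is holomorphic. By \eqref{equiv} and \eqref{atdelta}, the integrand is
\[
\zeta\,\rho\big((\bi-\bar z)/\ii\big)^{-1}\rho(y)F'(z)\Big(\frac{\det y}{|\det(z+\bi)|^2}\Big)^{\frac{s-j}2}.
\]
Put $w=(z-\bi)(z+\bi)^{-1}$, so that $4y=(z+\bi)^*(1-w^*w)(z+\bi)$. The integral becomes
\[
\cc\,2^{n(j-s)}\int_{w^*w<1}\rho(1-w^*w)\det(1-w^*w)^{\frac{s-j}2-n-1}\,\rho\big((z+\bi)/\ii\big)F'(z)\,dw .
\]
Averaging over $w\mapsto e^{\ii\theta}w$ replaces the holomorphic function $\rho((z+\bi)/\ii)F'(z)$ by its value at $w=0$. The remaining integral is a scalar, by Schur's lemma. It converges for $\operatorname{Re}(s-j)>-1$, and at $s=j$ it is positive and independent of $j$. Integrate its trace in terms of the eigenvalues $x_i$ of $1-w^*w$. We obtain a rational multiple of $\pi^{n(n+1)/2}$ times the integral, over $0<x_1<\dots<x_n<1$, of a rational polynomial times $\prod x_i^{k_n-n-1}$. This last integral is rational.
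\end{proof}

\begin{proposition}\label{Winf}
There are finitely many polynomials $R_d(j;T)$, $d\geq0$, with algebraic coefficients in $\End(V)$ and with the following properties.
\begin{enumerate}[(a)]
\item $R_d$ has degree at most $2d$ in $j$, and is homogeneous of degree $|\lambda|+2nN-2d$ in $T_0$.
\item Let $\det T\neq0$ and $\det T_0\neq0$. Then $W_T(\Psi_j(\cdot\,;z_1,z_2))$ vanishes unless $T>0$, and for $T>0$ it equals
\[
\cc\,\pi^{\frac{n(n+1)}2}\Gamma_k(j)^{-1}\det(2T_0)^{j-N}\sum_dR_d(j;T)\;e(\tr T_1z_1+\tr T_2z_2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{entire} we have to compute the Fourier transform of \eqref{atw} on $\det T\neq0$. Siegel's integral on symmetric matrices of size $2n$ reads
\[
\int_{T>0}\det(T)^Ne^{-\tr TY}dT=\cc\,\pi^{n^2}\det(Y)^{-k_n}.
\]
Differentiating it, we find for each polynomial $Q_0$ a polynomial $Q_0^\sharp$ with
\[
\int_{T>0}Q_0(T)\det(T)^Ne^{-\tr TY}dT=\pi^{n^2}\det(Y)^{-k_n}Q_0^\sharp(Y^{-1}).
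\]
The map $Q_0\mapsto Q_0^\sharp$ is defined over $\Q$, preserves homogeneous degree and commutes with $GL_{2n}$. It is injective, as the Laplace transform is, and hence bijective. Choose $Q_0$ with $Q_0^\sharp(T)=\rho_0(T_0)$, and put $Q=\det(T)^NQ_0$. Let $\rho^+=\det^{2N}\otimes\rho_0$, of highest weight $\lambda^+=(\lambda_i+2N)_i$. Then
\begin{equation}\label{Qequiv}
Q(aT_1a^T,aT_0,T_2)=\rho^+(a)Q(T),\qquad a\in GL_n .
\end{equation}

Take $Y=-2\pi\ii(Z+X)$. For $j=N$ we see that \eqref{atw} equals
\[
\cc\,\pi^{2nk_n-n^2+|\lambda|}\int_{T>0}Q(T)e(\tr T(Z+X))\,dT .
\]
The trace $\tr TZ$ does not involve $T_0$, and $\tr TX$ contains $2\tr T_0X_0^T$. Multiplication by $\det X_0$ therefore corresponds to $(-4\pi\ii)^{-n}\cD$, where $\cD=\det(\partial/\partial T_0)$. So for every $j$ the Whittaker integral vanishes unless $T>0$, and for $T>0$ it is given by the Rodrigues formula
\begin{equation}\label{rod}
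\cc\,\pi^{2nk_n-n^2+|\lambda|}(-4\pi\ii)^{n(j-N)}\,\cD^{N-j}Q(T)\;e(\tr T_1z_1+\tr T_2z_2).
\end{equation}

Write $Q=\sum_{d,\mu}Q_{d,\mu}$. Here $Q_{d,\mu}$ has degree $d$ in $T_1$ and, as a function of $T_0$, lies in the span of the matrix coefficients of the polynomial representation $V_\mu$ of $GL_n$. Each $Q_{d,\mu}$ satisfies \eqref{Qequiv}. If it is non-zero, then $\rho^+$ occurs in $V_\mu\otimes(\C^n)^{\otimes2d}$. By Pieri's rule, $\mu_i\leq\lambda_i^+$ for all $i$, and $|\lambda^+|-|\mu|=2d$.

By Capelli's identity (see \cite{HU}), $\det(T_0)\cD$ acts on the matrix coefficients of $V_\mu$ by $\prod_i(\mu_i+n-i)$. Hence $\det(T_0)^l\cD^l$ acts by
\[
b_\mu(l)=\prod_{i=1}^n(\mu_i+n-i)(\mu_i+n-i-1)\cdots(\mu_i+n-i-l+1).
\]
For $l=N-j$, which lies between $0$ and $2N$, we have
\[
b_{\lambda^+}(l)=\prod_{i=1}^n\frac{\Gamma(a_i+N+\frac12)}{\Gamma(r_i)},\qquad \frac{b_\mu(l)}{b_{\lambda^+}(l)}=\prod_{i=1}^n\ \prod_{u=\mu_i+n-i+1}^{\lambda_i^++n-i}\frac{u-l}{u}.
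\]
The ratio is a polynomial in $j$ of degree $2d$. Define $R_d$ to be the sum over $\mu$ of this ratio times $Q_{d,\mu}$. Then (a) holds. Part (b) follows from \eqref{rod}, since $2nk_n-n^2+|\lambda|+n(j-N)=\sum r_i+\frac{n(n+1)}2$.
\end{proof}

\section{Fourier expansions of Eisenstein series}\label{fourier}

Let $m>c$ and $t$ be as in Section \ref{level}. Let $\kappa=\chi x_p^j$, where $(\chi,j)$ is admissible and the conductor of $\chi_p$ divides $p^m$. With the sections chosen above, put
\[
\cE(g,s)=E(g,s)\prod_{q\notin S}\Lambda_q(s).
\]
Let $W_T^{(p)}(\kappa)$ be the value at $s=j$ of the finite product $\prod_{q\in S\setminus\{p\}}W_T(\Psi_q)\prod_{q\notin S}\Lambda_qW_T(\Psi_q)$. Define
\begin{equation}\label{B}
\cB^t_\kappa(z_1,z_2)=\sum_T\frac{\chi_p(\det A)\det(A)^j}{\det(A)^N}\,W_T^{(p)}(\kappa)\sum_dp^{2md}R_d(j;T_1,\tfrac12A,T_2)\;e(\tr T_1z_1+\tr T_2z_2).
\end{equation}
The sum is over rational $T>0$ with $T_1,T_2\in L^*$ and $A=2p^mT_0\in t+p^cM_n(\Z_p)$. We identify $F\otimes F'$ with $F(z_1)F'(z_2)^T$. For $\cB\in\cM_k(K)\otimes\cM_k(K)$ and $F\in\cS_k(K)$, put
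\[
(\cB*F)(z_1)=\int_{\Gamma\backslash\HH_n}\cB(z_1,-\bar z)\rho(y)F(z)\,d^\times z .
\]

\begin{proposition}\label{kernel}
The series $\cE$ is holomorphic at $s=j$, and $\cB_\kappa^t\in\cM_k(K)\otimes\cM_k(K)$. If $F\in\cS_k(K)$ has the same Hecke eigenvalues as $f$ outside $S$, then
\begin{equation}\label{pairing}
\cB^t_\kappa*F=\cc\,\Gamma_k(j)\,p^{m\left(r(j)-\frac{n(n-1)}2\right)}\Big[L^S(s+\tfrac12,f,\chi)Z_p(s)F\Big]_{s=j},
\end{equation}
and the bracket is holomorphic at $s=j$.
\end{proposition}

\begin{proof}
Let $g\in\Ht_\infty$. Since $\Psi_p$ is supported on the big cell, only that cell contributes to $E(g,s)$. Every Fourier coefficient of $E(g,s)$ is thus the product of the local Whittaker integrals. By \eqref{Wp}, the coefficients with $\det T=0$ vanish. By (D3) and Lemma \ref{entire}, the other coefficients of $\cE$ are entire. The leading Laurent coefficient of $\cE$ at a pole would therefore vanish on $\Ht_\infty$, and so everywhere by strong approximation. Hence there is no pole.

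Now take $s=j$ and $g=g_1\otimes g_2$, and use \eqref{equiv}, \eqref{Wp} and Proposition \ref{Winf}. Substituting $2T_0=p^{-m}A$ takes out the power of $p^{-m}$ with exponent $|\lambda|+nN+nj=r(j)-\frac{n(n-1)}2$. We obtain
\[
\cE(g_1\otimes g_2,j)=\cc\,\pi^{\frac{n(n+1)}2}\Gamma_k(j)^{-1}p^{-m\left(r(j)-\frac{n(n-1)}2\right)}J(g_1,\bi)^{-1}\cB_\kappa^t(g_1\bi,g_2\bi)J(g_2,\bi)^{-T}.
\]
As a function of adelic $g_1$ and $g_2$, the left side is automorphic and of moderate growth. It is invariant under $K\times K$ by Proposition \ref{fixed}. This proves the second assertion. Finally, \eqref{pairing} follows by analytic continuation from (D1), (D2) and Lemma \ref{zetainf}.
\end{proof}

\begin{proposition}\label{cusp}
There is an $m_1$, depending only on $K$, such that $\cB^t_\kappa\in\cS_k(K)\otimes\cS_k(K)$ whenever $\chi_p$ has conductor $p^m$ with $m\geq m_1$.
\end{proposition}

\begin{proof}
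Put $\mathbf{t}(y)=\bm(\diag[y,1,\dots,1])$. Let $\cE_0$ be the constant term of $\cE(\cdot,j)$ along the maximal parabolic subgroup of $H$ whose Levi factor is $\{\mathbf{t}(y)\}\times Sp_{2n-1}$. This subgroup has two orbits on $P\backslash H$. For large $\operatorname{Re}s$ their contributions transform by $\chi_p(y)$ and $\chi_p(y)^{-1}$ under left translation by $\mathbf{t}(y)$, $y\in\Z_p^\times$.

Choose $c'$ so that, for $y\in1+p^{c'}\Z_p$, all conjugates of $\mathbf{t}(y)$ under the preimage of $G(\Z_p)$ lie in $K_p$. If $m>c'$, then the average of $\cE_0(\mathbf{t}(y)g)$ over these $y$ is zero, by analytic continuation. Let the finite part of $g_1$ lie above $G(\widehat{\Z})$. For $y_\infty>0$, the value $\cE(\mathbf{t}(y_\infty)g_1\otimes g_2,j)$ is unchanged by this averaging. It is therefore an average of values of $\cE-\cE_0$, and so it decreases rapidly as $y_\infty\to\infty$ \cite[I.2.10--12]{MW}.

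It follows that the Siegel operator annihilates every translate of $\cB_\kappa^t$ in the first variable. The second variable is treated in the same way.
\end{proof}

Let $\cP_{S,m}$ be the $\C_p$-span of the characters $\kappa$ considered above. It is a space of continuous functions on $\cG_S$, and we give it the supremum norm. The characters form a basis, and we define $\vartheta(\chi x_p^j)=j\chi x_p^j$.

\begin{lemma}\label{theta}
The norm of $\vartheta$ on $\cP_{S,m}$ is at most $C_0p^m$, where $C_0$ depends only on $N$ and $p$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cP_{S,m}$, $y\in\cG_S$ and $u=1+p^mX$ with $X\in\Z_p$. Then $u^N\varphi(yu)$ is a polynomial in $X$ of degree at most $2N$, and $\vartheta$ acts on $\varphi(yu)$ as $p^{-m}u\,d/dX$. On this fixed finite-dimensional space of polynomials, $d/dX$ is bounded for the supremum norm on $\Z_p$.
\end{proof}

\begin{proposition}[Kummer congruences]\label{kummer}
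Let $\ell$ be a linear form on $\cM_k(K)\otimes\cM_k(K)$. The linear form $\kappa\mapsto\iota_p\,\ell(\cB^t_\kappa)$ on $\cP_{S,m}$ has norm bounded independently of $S$, $m$ and $t$.
\end{proposition}

\begin{proof}
By (M1), $\ell$ is a finite linear combination of entries of Fourier coefficients. So we may assume that $\ell$ is one entry of the coefficient at a fixed pair $(T_1,T_2)$. Let $\varphi=\sum b_\kappa\kappa\in\cP_{S,m}$. For the finitely many $\kappa$ that occur, the sum over $T_0$ in \eqref{B} is finite.

Let $q\in S\setminus\{p\}$. By Lemma \ref{entire}, $W_T(\Psi_q)$ is a finite Riemann sum, which we may take to be the same for all these $\kappa$. By \eqref{bigcell} and \eqref{avatar}, its value at $s=j$ has the form $\sum_uc_u\kappa(y_u)$. Here $y_u\in\cG_S$ and $c_u\in\vol(K_q)^{-1}\overline{\Z}[1/q]$ do not depend on $\kappa$. By (D3) the same holds for the factors at $q\notin S$. Moreover $\vol(K_q)=1$ for $q\notin S_0$, and $\chi_p(\det A)\det(A)^j=\kappa([\det A])$.

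Since $A\in GL_n(\Z_p)$, the coefficients of $R_d(j;T_1,\frac12A,T_2)$ as a polynomial in $j$ are bounded in terms of $T_1$ and $T_2$. Hence $\ell(\cB_\kappa^t)$ is a finite sum of terms
\[
c'p^{2md}j^l\kappa(y),\qquad l\leq2d,
\]
where $c'$ and $y$ are independent of $\kappa$, and $|c'|_p$ is bounded independently of $S$, $m$ and $t$. Such a term contributes $c'p^{2md}(\vartheta^l\varphi)(y)$ to the value at $\varphi$. By Lemma \ref{theta} its norm is at most $|c'|_pC_0^l\|\varphi\|$, and $l$ is bounded in terms of $k$.
\end{proof}

\section{$p$-adic interpolation}\label{interpolation}

\subsection{$p$-adic measures and the main theorem}

A \emph{measure} on $\cG_S$ is a bounded linear form on the continuous functions $\cG_S\to\C_p$. We use two standard facts.

First, a bounded linear form on a subspace of these functions extends to a measure of at most twice its norm. This holds because the space is of countable type \cite[Chapter 3]{vR}.

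Secondly, let $0\leq h<2N+1$. Consider a linear form on the locally polynomial functions on $\Z_p^\times$ of degree at most $2N$, and suppose that it has norm $O(p^{mh})$ on the functions that are polynomial on the cosets of $1+p^m\Z_p$. Then it extends uniquely to a distribution of order $h$. This distribution is determined by its values at $\chi x_p^l$, for $0\leq l\leq2N$ and all but finitely many $\chi$ \cite{AV,Vishik}.

For an admissible pair put
\[
\cL^S(\chi,j)=\Gamma_k(j)\,\frac{L^S(j+\frac12,f,\chi)}{\langle f,f\rangle}.
\]

\begin{theorem}\label{main}
Let $p$ be any prime. Let $f\in\cS_k$ be a non-zero Hecke eigenform with algebraic Fourier coefficients, of any level and of half-integral weight $k=(k_1,\dots,k_n)$ with $k_n\geq n+\frac12$. Let $S_0$ and $\Pi$ be as in Section \ref{complex}.
\begin{enumerate}[(i)]
\item There are constants $m_0$ and $C$, depending only on $f$, $S_0$ and $p$, with the following property. For every finite set $S\supseteq S_0$ and every $m\geq m_0$, there is a measure $\nu_{S,m}$ on $\cG_S$, of norm at most $C$, such that
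\[
\int_{\cG_S}\chi x_p^j\,d\nu_{S,m}=\iota_p\Big[\tau(\chi_p)^n\,p^{m\,r(j)}\,\cL^S(\chi,j)\Big]
\]
for every admissible $(\chi,j)$ for which $\chi_p$ has conductor $p^m$. The numbers in brackets are algebraic. The integral is zero for admissible pairs of smaller conductor at $p$.
\item Let $\sigma$ be a refinement of $\Pi$ of slope $h$. For every admissible $(\chi,j)$, the function $\gamma(s,\sigma\otimes\chi_p)^{-1}L^S(s,f,\chi)$ is holomorphic at $s=j+\frac12$. The linear form defined by
\[
\nu_{S,\sigma}(\chi x_p^j)=\iota_p\Big[\gamma(j+\tfrac12,\sigma\otimes\chi_p)^{-1}\,\cL^S(\chi,j)\Big]
\]
has norm at most $Cp^{mh}$ on $\cP_{S,m}$ for large $m$, where $C$ and the lower bound for $m$ are independent of $S$. Extend it by zero on the functions of the other parity. If $h=0$, it is a measure on $\cG_S$. If $0\leq h<2N+1$, it defines, for each character of $\prod_{q\in S\setminus\{p\}}\Z_q^\times$, a unique distribution of order $h$ on $\Z_p^\times$, and the numbers in brackets are algebraic.
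\item Fix $S$ and the restriction of $\chi$ to $\prod_{q\in S\setminus\{p\}}\Z_q^\times$. The interpolation statements and bounds in (i) and (ii) remain true when $L^S$ is replaced by $\prod_{q\neq p}L(s,\Pi_q\times\chi_q)$. The constants may then depend on these choices.
\end{enumerate}
\end{theorem}

For $p$-power conductors, part (i) says the following. Let $\cL(\chi,j)$ be the bracket in (i) for $S=S_0$, taken to be zero if $(\chi,j)$ is not admissible. Let $a\in\Z_p^\times$ and $0\leq l\leq2N$. Integrate the part of the right parity of $1_{a+p^m\Z_p}\,x_p^{-N}(1-x_p/a)^l$. This gives
\[
\bigg|\sum_{u=0}^l(-1)^u\binom lu a^{-u}\sum_{\operatorname{cond}\chi=p^m}\chi(a)^{-1}\cL(\chi,u-N)\bigg|_p\leq C'p^{-m(l+1)},
\]
with $C'$ independent of $m$ and $a$. For $n=1$ these are the congruences that modular symbols give for the Shimura lift of $f$.

Combining part (ii) with Proposition \ref{occurs} gives the following strengthening of the main theorem of \cite{Mercuri}.

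\begin{corollary}\label{ordinary}
Let $p$ be odd, and let $f$ be fixed by $G(\Z_p)$, an eigenform at $p$ and $p$-ordinary. If $k_n=n+\frac12$, assume that $\pm p^{1/2}$ are not Satake parameters at $p$. Then there are measures $\nu_S$ on $\cG_S$, bounded independently of $S$, such that
\[
\int_{\cG_S}\chi x_p^j\,d\nu_S=\iota_p\big[E_p(\chi,j)\,\cL^S(\chi,j)\big]
\]
for all admissible $(\chi,j)$. Here $\alpha=p^{\sum a_i}\alpha_1\cdots\alpha_n$ and
\[
E_p(\chi,j)=\begin{cases}\big(\alpha\chi_p(p)^n\big)^{-m}\tau(\chi_p)^np^{m\,r(j)}&\text{if $\chi_p$ has conductor $p^m>1$},\\[4pt]
\displaystyle\prod_{i=1}^n\frac{1-\alpha_i^{-1}\chi_p(p)^{-1}p^{j-\frac12}}{1-\alpha_i\chi_p(p)p^{-j-\frac12}}&\text{if $\chi_p$ is unramified}.\end{cases}
\]
\end{corollary}

\begin{proof}
Take the refinement $\sigma$ of Proposition \ref{occurs}. Its gamma factor is the product of the Tate gamma factors of the characters with parameters $\alpha_i$, twisted by $\chi_p$.
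\end{proof}

\begin{remark}\label{parity}
The parity condition is necessary for this period. Let $n=1$ and $k=\frac32$, and let $f$ correspond to an elliptic curve without complex multiplication. The central values for the two parities are algebraic multiples of the two periods of the curve. For a good prime $p$, almost all the twists of $p$-power conductor are non-zero \cite{Rohrlich}. The ratio of the periods is transcendental \cite{Schneider}. By Theorem \ref{main}(i), the numbers $\cL^S(\chi,0)$ of the other parity are therefore transcendental for almost all such $\chi$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{The measures in part (i)}
Let $m\geq m_0=\max(2c,m_1)$. If $\chi_p$ has conductor $p^m$ and type $t$, then \eqref{pairing} and Proposition \ref{zetap}(a) give
\begin{equation}\label{value}
\cB_\kappa^t*F=\cc\,\tau(\chi_p)^np^{m\,r(j)}\Gamma_k(j)L^S(j+\tfrac12,f,\chi)\;\bw_p^{-1}F
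\end{equation}
for every $F\in\cS_k(K)$ with the eigenvalues of $f$ outside $S$. Take $F=f$, and apply a linear form on $\cM_k(K)$ that is non-zero on $\bw_p^{-1}f$. After scaling, we obtain a linear form $\ell$, independent of $S$, $m$ and $t$, such that $\ell(\cB^t_\kappa)$ is the bracket in (i) whenever $\chi_p$ has type $t$. By Proposition \ref{kummer}, the forms $\nu^t:\kappa\mapsto\iota_p\,\ell(\cB_\kappa^t)$ on $\cP_{S,m}$ are uniformly bounded.

It remains to separate the types. For $u\in1+p^{m-c}\Z_p$, define $\mathsf{S}_u(\chi x_p^j)=\chi_p(u)\chi x_p^j$. This operator is the translation by $u$, which is an isometry, composed with
\[
u^{-\vartheta}=u^{-N}\sum_{l=0}^{2N}\binom{N-\vartheta}{l}(u-1)^l .
\]
As $|u-1|_p\leq p^{c-m}$, Lemma \ref{theta} bounds $\mathsf{S}_u$ in terms of $N$, $p$ and $c$ alone. The projection onto the span of the characters of type $t$ is
\[
\epsilon_t=p^{-c}\sum_{y\in p^{m-c}\Z/p^m\Z}e_p(p^{-m}ty)\,\mathsf{S}_{1+y},
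\]
so it is bounded in the same way. The form $\sum_t\nu^t\circ\epsilon_t$, summed over the units $t$, is thus uniformly bounded and has the required values. We extend it to a measure $\nu_{S,m}$.

\subsubsection*{Algebraicity in part (i)}
By \eqref{B} and Proposition \ref{cusp}, $\cB_\kappa^t$ is cuspidal and has algebraic Fourier coefficients. The map $F(z)\mapsto\overline{F(-\bar z)}$ preserves $\cS_k(K)$ and its $\Qb$-structure. By (M2), we can choose a basis $(F_u)$ of $\cS_k(K)$ that contains $f$ and consists of algebraic eigenforms outside $S$. Then
\[
\cB_\kappa^t*F=\sum_{u,u'}x_{uu'}\langle F,F_{u'}\rangle F_u,\qquad x_{uu'}\in\Qb .
\]
Distinct eigenspaces are orthogonal. On the eigenspace of $f$, equation \eqref{value} therefore reads $\mathsf{X}\mathsf{G}=y\mathsf{W}$. Here $\mathsf{X}$ is a block of $(x_{uu'})$, $\mathsf{G}$ is the Gram matrix, $y$ is the scalar in \eqref{value}, and $\mathsf{W}$ is the matrix of $\bw_p^{-1}$, which is algebraic and invertible. If $y\neq0$, then $\mathsf{X}$ is invertible and $\mathsf{G}=y\mathsf{X}^{-1}\mathsf{W}$. So $y/\langle f,f\rangle$ is algebraic in all cases.

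\subsubsection*{Part (ii)}
Enlarge $c$ so that $\pr_\sigma(\bw_p^{-1}F)\neq0$ for some $F\in\Pi^K$. Take $t=1$ and any $m>c$. Since $r(j)-\frac{n(n-1)}2+\frac{n^2}2-nj=\sum a_i$, equation \eqref{pairing} and Proposition \ref{zetap}(b) give
\[
\pr_\sigma(\cB_\kappa^1*F)=\cc\,\big(\alpha\chi_p(p)^n\big)^m\,\Gamma_k(j)\Big[\frac{L^S(s,f,\chi)}{\gamma(s,\sigma\otimes\chi_p)}\Big]_{s=j+\frac12}\pr_\sigma(\bw_p^{-1}F).
\]
This holds for every admissible pair whose conductor at $p$ divides $p^m$, and the bracket is holomorphic at $j+\frac12$. Choose a linear form on $\sigma$ that is non-zero on $\pr_\sigma(\bw_p^{-1}F)$. Compose it with $\pr_\sigma$, and extend the result from $\Pi^K$ to $\cM_k(K)$. After scaling, we obtain a fixed linear form $\ell$ with
\[
\nu_{S,\sigma}(\kappa)=\iota_p\big[\alpha^{-m}\,\chi_p(p)^{-mn}\,\ell(\cB^1_\kappa)\big],\qquad\kappa\in\cP_{S,m}.
\]
By \eqref{avatar}, the factor $\chi_p(p)^{-mn}$ is the effect of translation by $[p]^{-mn}$, which is an isometry. Proposition \ref{kummer} now gives the bound $Cp^{mh}$.

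If $h=0$ we obtain a measure, because the union of the $\cP_{S,m}$ is dense among the continuous functions of its parity. If $0\leq h<2N+1$, we apply the second fact of the previous subsection after twisting by $x_p^{N}$.

We turn to algebraicity. For highly ramified $\chi_p$ we have $\gamma(s,\sigma\otimes\chi_p)=\gamma(s,\omega_\sigma\chi_p)\gamma(s,\chi_p)^{n-1}$ by \cite{JS}. As $\alpha$ is algebraic, part (i) shows that the brackets in (ii) are algebraic for these characters. Let $\varsigma\in\operatorname{Aut}(\C/\Qb)$, and repeat the construction with $\iota_p\circ\varsigma$ in place of $\iota_p$. The two distributions have the same order and agree at all highly ramified characters, so they are equal. Every bracket is therefore fixed by every such $\varsigma$, and so is algebraic.

\subsubsection*{Part (iii)}
Let $q\in S\setminus\{p\}$. Good sections are stable under translation, and the Hecke algebra maps onto $\End(\Pi_q^{K_q})$. By (D4) there is thus a good section $\Psi_q$, invariant under $K_q\otimes K_q$, for which $Z_q(s)$ acts on $\Pi_q^{K_q}$ by the scalar $L(s+\frac12,\Pi_q\times\chi_q)$. By (D4) and Lemma \ref{entire}, $W_T(\Psi_q)$ is a Laurent polynomial in $Y=\chi_q(q)q^{-s}$ whenever $\det T\neq0$.

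Choose a non-zero Laurent polynomial $b(Y)$ such that $b\Psi_q$ is holomorphic. This section takes finitely many values on a maximal compact subgroup. Lemma \ref{entire} then shows that the coefficients of $b\,W_T(\Psi_q)$ are $p$-adically bounded independently of $T$. By Gauss's lemma, so are those of $W_T(\Psi_q)$.

At $s=j$ we have $Y=\kappa([q])$. Propositions \ref{kernel} and \ref{kummer} therefore hold for these sections and for the characters with the given tame part, with $F\in\Pi^K$ and with the additional Euler factors in \eqref{pairing}. The construction of the measures in (i) and the proof of the bound in (ii) now apply unchanged, with a non-zero $F\in\Pi^K$ in place of $f$. \qed

\end{document}
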